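\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\def\Pcl{\Sigma\mathrm{cl}}
\def\dcl{\mathrm{dcl}}
\def\bdd{\mathrm{bdd}}
\def\Cb{\mathrm{Cb}}
\def\tp{\mathrm{tp}}
\def\lstp{\mathrm{lstp}}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}
\def\Notind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\mathchardef
\nn="3236\hss$#1\nn$\kern1.4\wd0\hss}\hbox to 0pt{\hss$#1\mid$\hss}\lower.9\ht0
\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\nind{\mathop{\mathpalette\Notind{}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{A short proof that analyses preserve one-basedness}
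\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}We derive Wagner's theorem that a type analysable in
$\Sigma$-based types is $\Sigma$-based, in any simple theory, from a
single inclusion for canonical bases.\end{abstract}
\maketitle

\section{Introduction}
In a simple theory, one calls $p\in S(A)$ {\em one-based} when
$\Cb(\bar a/B)\subseteq\bdd(A\bar a)$ for all $B\supseteq A$ and all
tuples $\bar a$ of realizations of $p$. That this property passes from
the steps of an analysis to the type analysed was proved for
supersimple theories by Hrushovski \cite[Proposition 3.4.1]{udi}, who
assumed the type stable and stably embedded, and by Chatzidakis in an
early version of \cite{zoe}. Wagner \cite[Theorem 11]{wa04} proved it
for all simple theories, and for the more general notion of
$\Sigma$-basedness, where one works modulo an invariant family $\Sigma$
of partial types. He shows in turn that $\Sigma$-basedness is preserved
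under $\Sigma$-closure, pairs, infinite unions, non-forking
restrictions, internality and two-step extensions. Palac\'\i n and
Wagner \cite{pw} obtained another proof as a case of their theorem on
ampleness. It also treats unions and internality first, and then uses
the domination of an analysable type by its first level.

We shall prove Wagner's theorem, for arbitrary $\Sigma$, with neither
this chain of preservation results nor domination. In the one-based
case the idea is as follows. If the conjugates of $\tp(e/D)$ are
one-based {\em jointly}, then one application of the definition to a
Morley sequence gives
$$\Cb(De/B)\subseteq\bdd(De,\Cb(D/B)).$$
Used at the first point where an analysis forks with $B$, this
inclusion yields the theorem under the extra hypothesis on conjugates.
But a type over the base set has no other conjugate over that set. So
the conditional theorem already shows that any collection of one-based
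types is jointly one-based, and thus removes its own extra hypothesis.

Our contribution is this inclusion and the twofold use made of it; the
tools are known. Splitting a Morley sequence into parameters and
realizations is the usual way to find internal types, as in
\cite[Lemma 1.9]{zoe} and \cite[Lemma 2.3]{pw}. Recomputing a canonical
base over the $\Sigma$-closure of such a sequence comes from the proof
of \cite[Lemma 10]{wa04}, and the first forking step of an analysis is
considered in the proof of \cite[Theorem 3.6]{pw}.

We fix a monster model of a simple theory and use the notation and the
forking calculus of \cite{wa00}. Sets and tuples consist of
hyperimaginaries and may be infinite. They are small, except for
$\Sigma$-closures and their intersections; independence and canonical
bases over those make sense by local character. We write $\Cb(a/B)$ for
the canonical base of $\lstp(a/B)$. Thus for $C\subseteq\bdd(B)$ we
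have $a\ind_CB$ if and only if $\Cb(a/B)\subseteq\bdd(C)$, and then
$\Cb(a/B)=\Cb(a/C)$.

\section{$\Sigma$-closure}
From now on $\Sigma$ is a fixed $\emptyset$-invariant family of partial
types, while $\Phi$ denotes an arbitrary family of partial types. By a
{\em $\Phi$-tuple over $D$} we mean a tuple each entry of which
realizes some member of $\Phi$ with parameters in $D$.

\begin{definition} The type $\tp(a/A)$ is {\em $\Phi$-internal} if
$a\in\dcl(E\bar e)$ for some $E\ind_Aa$ and some $\Phi$-tuple $\bar e$
over $E$. It is {\em $\Phi$-analysable} if $a$ is bounded over $A$
together with a sequence $(a_i:i<\alpha)$ from $\dcl(Aa)$, called an
{\em analysis}, in which every $\tp(a_i/Aa_{<i})$ is $\Phi$-internal.
The {\em $\Sigma$-closure} of $A$ is
$$\Pcl(A)=\{a:\tp(a/A)\text{ is $\Sigma$-analysable}\}.$$
\end{definition}

Beyond the forking calculus we assume only the following textbook
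properties; see \cite[Sections 3.3--3.5]{wa00}. The first two will be
used tacitly.

\begin{fact}\label{basic}\leavevmode
\begin{enumerate}
\item If $\Phi$ is $A$-invariant, a tuple of elements
$\Phi$-analysable over $A$ is $\Phi$-analysable over every
$A'\supseteq A$.
\item $\bdd(A)\subseteq\Pcl(A)$, and $B\subseteq\Pcl(A)$ implies
$\Pcl(B)\subseteq\Pcl(A)$.
\item Let $\bar D\bar e=(D_ie_i:i<\omega)$ be a Morley sequence in
$\lstp(De/B)$. Then $\Cb(De/B)\subseteq\dcl(\bar D\bar e)$. If
$C\subseteq\bdd(B)$ and $D\ind_CB$, then $\bar D\ind_CB$.
\end{enumerate}\end{fact}

Forking of an analysable type can be traced to a single realization of
a member of $\Phi$.

\begin{lemma}\label{first} Let $\Phi$ be $A$-invariant, $\tp(a/A)$
$\Phi$-analysable, and $a\nind_AB$. Then there are $D\supseteq A$ and a
realization $e$ of a member of $\Phi$ with parameters in $D$ such that
$$D\ind_AB,\qquad De\nind_AB,\qquad De\ind_{Aa}B.$$\end{lemma}
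\begin{proof} Take an analysis $(a_i:i<\alpha)$. By finite character
there is a least $i$ with $a_{\le i}\nind_AB$, and $A'=Aa_{<i}$
satisfies $A'\ind_AB$. Choose $E\ind_{A'}a_i$ and a $\Phi$-tuple
$\bar e=(e_j:j<\beta)$ over $E$ with $a_i\in\dcl(E\bar e)$. After
conjugating over $A'a_i$ we have $E\bar e\ind_{A'a_i}aB$. This gives
$A'E\bar e\ind_{Aa}B$; it also gives $E\ind_{A'}B$, so $A'E\ind_AB$. On
the other hand $A'E\bar e\nind_AB$ by the choice of $i$. Let $j$ be
least with $A'Ee_{\le j}\nind_AB$, and put $D=A'Ee_{<j}$ and $e=e_j$.
\end{proof}

The next lemma is known (\cite[Lemma 3.5.5]{wa00},
\cite[Lemma 3]{wa04}), and is trivial when $\Pcl=\bdd$. We include a
proof for completeness.

\begin{lemma}\label{closure} If $X\ind_AY$, then
$\Pcl(AX)\ind_{\Pcl(A)}\Pcl(AY)$, and consequently
$\Pcl(AX)\cap\Pcl(AY)=\Pcl(A)$.\end{lemma}
\begin{proof} Put $A'=\Pcl(A)\cap\bdd(AY)$, so $X\ind_{A'}Y$, and let
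$x$ be a tuple from $\Pcl(AX)$. Suppose $x\nind_{A'}Y$. Then
$x\nind_{A'X}Y$, and Lemma \ref{first} over $A'X$ provides
$D\ind_{A'}Y$ and a realization $e$ of a member of $\Sigma$ over $D$
with $De\nind_{A'}Y$. By Fact \ref{basic}(3), the type of
$c=\Cb(De/A'Y)$ over $A'$ is $\Sigma$-internal. Hence
$c\subseteq\Pcl(A)\cap\bdd(AY)=A'$, contradicting $De\nind_{A'}Y$.

So $x\ind_{A'}Y$ for every such $x$. In particular, $X\ind_AY$ always
implies $\Pcl(AX)\ind_{\Pcl(A)}Y$. Applying this implication to
$Y\ind_{A'}x$ we get $\Pcl(AY)\ind_{\Pcl(A)}x$, as required.
\end{proof}

\section{$\Sigma$-basedness}
As in \cite{pw}, we state the definition for families.

\begin{definition} The family $\Phi$ is {\em $\Sigma$-based} if
$$\Cb(\bar e/\Pcl(B))\subseteq\Pcl(D\bar e)$$
whenever $\bar e$ is a $\Phi$-tuple over $D$ and $B\supseteq D$. A type
$p$ is {\em $\Sigma$-based} if $\{p\}$ is.\end{definition}

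For $p\in S(A)$ it is enough to check the case $D=A$, so this agrees
with the definition in \cite{wa04}. Here is the main step.

\begin{lemma}\label{key} Let $A\subseteq B\cap D$, and let $e$ realize
a partial type with parameters in $D$ whose $A$-conjugates form a
$\Sigma$-based family. Then
$$\Cb(De/\Pcl(B))\subseteq\Pcl\big(De,\Cb(D/\Pcl(B))\big).$$
\end{lemma}
\begin{proof} Put $c=\Cb(De/\Pcl(B))$ and $c_0=\Cb(D/\Pcl(B))$. We add
both to $B$, which does not change $\Pcl(B)$; now $c=\Cb(De/B)$. Take a
Morley sequence $\bar D\bar e=(D_ie_i:i<\omega)$ in $\lstp(De/B)$ with
$\bar D\bar e\ind_BDe$. By Fact \ref{basic}(3) and transitivity,
\begin{equation}\label{morley}
c\subseteq\dcl(\bar D\bar e)\qquad\text{and}\qquad\bar D\ind_{c_0}BDe.
\end{equation}
Write $N=\Pcl(B\bar D\bar e)$. Lemma \ref{closure} gives
$De\ind_{\Pcl(B)}N$, so $c=\Cb(De/N)$.

Let $f=\Cb(\bar e/\Pcl(\bar DDe))$. Each $e_i$ realizes an
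$A$-conjugate of the given partial type, with parameters in $\bar D$,
so $f\subseteq\Pcl(\bar D\bar e)\subseteq N$ by hypothesis. The
definition of $f$ yields $De\ind_{f\bar D}\bar e$, whence
$De\ind_{f\bar D}c$ by (\ref{morley}). As also $De\ind_{cf\bar D}N$, we
have $De\ind_{f\bar D}N$, and therefore
$$c\subseteq\bdd(f\bar D)\subseteq\Pcl(\bar DDe).$$
But $c\ind_{c_0De}\bar D$ by (\ref{morley}), so $c\subseteq\Pcl(c_0De)$
by Lemma \ref{closure}.\end{proof}

\begin{proposition}\label{conditional} Let $\Phi$ be $A$-invariant, and
suppose that every $A$-conjugacy class in $\Phi$ is a $\Sigma$-based
family. If $\tp(a/A)$ is $\Phi$-analysable, then
$\Cb(a/\Pcl(B))\subseteq\Pcl(Aa)$ for all $B\supseteq A$.
\end{proposition}
\begin{proof} Adding $\Cb(a/\Pcl(B))$ to $B$, we may assume
$a\ind_B\Pcl(B)$. Put $K=\Pcl(Aa)\cap\Pcl(B)$. By local character there
is a small $A'$ with $A\subseteq A'\subseteq K$ and $B\ind_{A'}K$. It
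suffices to show $a\ind_{A'}B$, for then $a\ind_{A'}\Pcl(B)$, and
$\Cb(a/\Pcl(B))\subseteq\bdd(A')\subseteq\Pcl(Aa)$.

If $a\nind_{A'}B$, Lemma \ref{first} gives $D\supseteq A'$ and a
realization $e$ of a member of $\Phi$ over $D$ with
$$D\ind_{A'}B,\qquad De\nind_{A'}B,\qquad De\ind_{A'a}B.$$
By Lemma \ref{closure}, the first relation implies
$\Cb(D/\Pcl(B))\subseteq\Pcl(A')\subseteq\Pcl(D)$, and the third
implies $\Pcl(De)\cap\Pcl(B)\subseteq\Pcl(A'a)=\Pcl(Aa)$. So by Lemma
\ref{key}
$$\Cb(De/\Pcl(B))\subseteq\Pcl(De)\cap\Pcl(B)\subseteq K.$$
Thus $B\ind_KDe$. Together with $B\ind_{A'}K$ this yields
$B\ind_{A'}De$, contradicting the second relation.\end{proof}

\begin{theorem}[Wagner]\label{main} Every type analysable in
$\Sigma$-based types is $\Sigma$-based.\end{theorem}
\begin{proof} Let $\Phi$ be the family of all $\Sigma$-based types,
which is $\emptyset$-invariant. We apply Proposition \ref{conditional}
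twice.

First let $\bar e$ be a $\Phi$-tuple over some set $D$, and let
$\Phi_D$ consist of the members of $\Phi$ with parameters in $D$. Then
$\Phi_D$ is $D$-invariant, and its $D$-conjugacy classes are
singletons, hence $\Sigma$-based. As $\tp(\bar e/D)$ is trivially
$\Phi_D$-internal, the proposition gives
$\Cb(\bar e/\Pcl(B))\subseteq\Pcl(D\bar e)$ for all $B\supseteq D$. So
$\Phi$ is a $\Sigma$-based family, and so is each of its subfamilies.

The proposition therefore applies to $\Phi$ itself, over any set $A$.
If $p\in S(A)$ is $\Phi$-analysable and $\bar a$ is a tuple of
realizations of $p$, then $\tp(\bar a/A)$ is $\Phi$-analysable, and we
obtain $\Cb(\bar a/\Pcl(B))\subseteq\Pcl(A\bar a)$ for all
$B\supseteq A$.\end{proof}

For $\Sigma=\emptyset$ we have $\Pcl=\bdd$, which gives:

\begin{corollary} Every type analysable in one-based types is
one-based.\qed\end{corollary}

\begin{thebibliography}{9}
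\bibitem{zoe} Z. Chatzidakis, {\em A note on canonical bases and
one-based types in supersimple theories}, Confluentes Math. 4 (2012),
no.~3; arXiv:1201.0134. First version 2002.
\bibitem{udi} E. Hrushovski, {\em The Manin--Mumford conjecture and the
model theory of difference fields}, Ann. Pure Appl. Logic 112 (2001),
43--115.
\bibitem{pw} D. Palac\'\i n and F. O. Wagner, {\em Ample thoughts},
J. Symbolic Logic 78 (2013), 489--510; arXiv:1104.0179.
\bibitem{wa00} F. O. Wagner, {\em Simple Theories}, Kluwer, Dordrecht,
2000.
\bibitem{wa04} F. O. Wagner, {\em Some remarks on one-basedness},
J. Symbolic Logic 69 (2004), 34--38; arXiv:1904.06054.
\end{thebibliography}
\end{document}
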